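\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Gas mixtures with very soft potentials]
{On inverse power law kernels and the homogeneous Boltzmann system for mixtures with very soft potentials}
\author{Claude}
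\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Boltzmann system without cutoff for a mixture of any number of gases with arbitrary molecular masses. The molecules interact through very soft inverse power potentials, of exponent $1<n<2$. If $n>\sqrt{65}-7\approx1.062$ for collisions between different species, we show that every nonnegative Schwartz datum gives a unique global smooth solution, which converges to equilibrium faster than any power of time. The proof rests on a structure theorem: for every $n>1$, the inverse power law cross section is a superposition of screened Rutherford cross sections. In particular it is a mixture of heat kernels on the sphere, as conjectured by Imbert, Silvestre and Villani.
\end{abstract}

\maketitle

\section{Introduction}

A dilute gas made of $N$ species, with molecular masses $m_1,\dots,m_N>0$, is described by one velocity distribution $f_i=f_i(t,v)\ge0$, $v\in\R^3$, for each species. When the gas is uniform in space, $f=(f_1,\dots,f_N)$ solves the \emph{homogeneous Boltzmann system}
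\begin{equation}\label{eq:B}
\partial_tf_i=\sum_{j=1}^NQ_{ij}(f_j,f_i),\qquad f_i|_{t=0}=f_{0,i}.
\end{equation}
For a particle of species $i$ with velocity $v$ and one of species $j$ with velocity $v_*$, we write
$$
z=v-v_*=r\sigma,\quad \sigma\in\Sp,\qquad \kappa=\frac{m_j}{m_i+m_j},\qquad V=(1-\kappa)v+\kappa v_* .
$$
Then $dv\,dv_*=dV\,r^2dr\,d\sigma$. A collision keeps $V$ and $r$ and replaces $\sigma$ by $\sigma'$:
$$
v'=V+\kappa r\sigma',\qquad v_*'=V-(1-\kappa)r\sigma'.
$$
We measure the deflection angle $\theta$ by $u=\sin^2(\theta/2)=(1-\sigma\cdot\sigma')/2$. With $f'=f(v')$, $g_*=g(v_*)$ and $g_*'=g(v_*')$, the collision operators are
\begin{equation}\label{eq:Q}
Q_{ij}(g,f)=\int_{\R^3}\int_{\Sp}r^{\gamma_{ij}}\,b_{ij}(u)\,(g_*'f'-g_*f)\,d\sigma'\,dv_*,
\end{equation}
where the azimuth of $\sigma'$ around $\sigma$ is integrated first.

We assume that species $i$ and $j$ repel each other through a potential proportional to the power $-n_{ij}$ of the distance, with $n_{ij}=n_{ji}>1$. Classical scattering theory (see \cite{Vil}) gives
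$$
s_{ij}=1/n_{ij},\qquad \gamma_{ij}=1-4s_{ij},\qquad b_{ij}=c_{ij}\,b_{n_{ij}},\qquad c_{ij}=c_{ji}>0 .
$$
The \emph{inverse power law kernel} $b_n$ is defined through the rescaled impact parameter $p>0$:
\begin{equation}\label{eq:bn}
b_n(u)=-\frac{d(p^2)}{du},\qquad
\frac{\pi-\theta}2=\int_0^{x_0}\frac{p\,dx}{\sqrt{1-p^2x^2-x^n}},
\end{equation}
where $x_0$ is the positive zero of the radicand. We are concerned with \emph{very soft potentials}, that is $\gamma_{ij}+2s_{ij}<0$. Equivalently $1<n_{ij}<2$, or $1/2<s_{ij}<1$, or $-3<\gamma_{ij}<-1$.

The system conserves the number $M_i=\int f_i$ of particles of each species, the total momentum and the total energy. A translation and a dilation of $v$ only change the constants $c_{ij}$, so we may assume
\begin{equation}\label{eq:norm}
M_i>0,\qquad \sum_im_i\int vf_{0,i}=0,\qquad \sum_im_i\int|v|^2f_{0,i}=3\sum_iM_i .
\end{equation}
The corresponding equilibrium is $\mu_i=M_i(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$. Writing $F_{ij}=f_i(v)f_j(v_*)$, the $H$-theorem formally gives
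\begin{equation}\label{eq:H}
-\frac d{dt}\sum_i\int f_i\log f_i\ \ge\ D(f):=\sum_{i,j}\iiint r^{\gamma_{ij}}b_{ij}\Big(\sqrt{F_{ij}'}-\sqrt{F_{ij}}\Big)^2d\sigma'\,dv\,dv_* .
\end{equation}
We shall also use the mass-weighted Fisher information
$$
\II(f)=\sum_i\frac1{m_i}I(f_i),\qquad I(g)=\int\frac{|\nabla g|^2}{g}.
$$

\subsection{Existing results}
For very soft potentials the conservation laws and the entropy do not suffice, by known methods, to rule out blow-up. For one species, Guillen and Silvestre \cite{GS} proved that the Fisher information decreases along the Landau equation. Imbert, Silvestre and Villani \cite{ISV} did the same for the Boltzmann equation and obtained global smooth solutions. They reduced the question to an inequality for \emph{even} functions on the sphere, which they proved with a good constant for \emph{subordinate} kernels
\begin{equation}\label{eq:sub}
b=\int_0^\infty\mathsf h_t\,\omega(t)\,dt,\qquad\omega\ge0,
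\end{equation}
where $\mathsf h_t$ is the heat kernel of the sphere. They raised the conjecture that inverse power law kernels are subordinate \cite[Section 1.3]{ISV}, and used a numerical comparison in its place. Their criterion for even functions is also checked for the exact kernels in \cite{Cum}.

For mixtures, large solutions have been studied for hard potentials, with cutoff by Gamba and Pavi\'c-\v Coli\'c \cite{GP} and without cutoff by Alonso and Orf \cite{AO}. See \cite{BD} for the theory near equilibrium. The obstacle to extending \cite{GS,ISV} is that $F_{ij}$ is not even in $\sigma$ when $i\ne j$, which lowers the constants considerably. For the Landau system, the monotonicity of $\II$ was established by Junn\'e, Winter and Yolda\c s \cite{JWY} and by Zhu \cite{Zhu}. In \cite{JWY} it yields global solutions for $-\sqrt8\le\gamma<-2$, and it is shown to fail below $-\sqrt8$ when one mass is infinite. For the Boltzmann system, Duong and He \cite{DH} proved monotonicity under a condition on the best constant in the spherical inequality without evenness. They do not estimate this constant, and do not treat the Cauchy problem. To our knowledge, global regularity of large solutions of \eqref{eq:B} with very soft potentials and different masses was open.

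\subsection{Main results and strategy}
We make the following assumption on the potentials:
\begin{equation}\tag{H}\label{H}
1<n_{ii}<2,\qquad\quad n_*<n_{ij}<2\quad\text{for }i\neq j,\qquad\quad n_*:=\sqrt{65}-7=1.0622\ldots
\end{equation}
There is no condition on $N$, on the masses or on the constants $c_{ij}$. We denote the Schwartz space of $\R^3$ by $\Sch$.

\begin{thm}[Global regularity]\label{thm:global}
Assume \eqref{H}, and let $f_{0,i}\in\Sch$ be nonnegative and satisfy \eqref{eq:norm}. Then \eqref{eq:B} has a unique nonnegative solution $f\in C([0,\infty);\Sch^N)$. It obeys the conservation laws, and $\II(f(t))$ is nonincreasing.
\end{thm}

\begin{thm}[Convergence to equilibrium]\label{thm:conv}
For this solution and all $k,\ell,A\ge0$, there is $C>0$ such that
$$
\forall\,t\ge0,\qquad\sum_i\|f_i(t)-\mu_i\|_{H^k_\ell}\le C(1+t)^{-A}.
$$
\end{thm}

Both results rely on the next one, which proves the conjecture of \cite{ISV} in dimension three. Remark~\ref{rem:dim} extends the subordination property to higher dimensions.

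\begin{thm}[Structure of the kernel]\label{thm:kernel}
For every $n>1$ there is a nonnegative measure $\nu_n$ on $[0,\infty)$ such that
\begin{equation}\label{eq:ruth}
b_n(u)=\int_{[0,\infty)}\frac{\nu_n(d\tau)}{(u+\tau)^2},\qquad0<u<1 .
\end{equation}
Every kernel of this form is subordinate in the sense of \eqref{eq:sub}.
\end{thm}

\begin{rem}
Theorems \ref{thm:global} and \ref{thm:conv} do not cover the whole very soft range: the case $1<n_{ij}\le n_*$, $i\ne j$, remains open. Our condition reads $\gamma_{ij}>-(3+\sqrt{65})/4\approx-2.77$. In view of \cite{JWY}, one does not expect $\II$ to be monotone for all masses below $-\sqrt8\approx-2.83$.
\end{rem}

The proofs have three parts.
\begin{enumerate}[(1)]
\item We continue the deflection angle to complex impact parameters and show that $p^2$, as a function of $\cos^2(\theta/2)$, maps the upper half-plane into itself. This gives Theorem~\ref{thm:kernel}. A comparison with Coulomb scattering in the complex plane bounds the second angular moment of $b_n$ (Section~\ref{sec:kernel}).
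\item With these two facts, the heat kernel argument of \cite{ISV} applies to the exact kernel without evenness and gives a strict dissipation of $\II$. The resulting $L^3$ bound controls all Sobolev norms by powers of moments (Section~\ref{sec:apriori}).
\item We prove that moments grow at most linearly. Unequal masses create a term with singularity $r^{\gamma+1}$, which cancels for a single gas. We control it by the entropy dissipation. We then apply to $\II$ the method of slowly growing bounds of Toscani and Villani \cite{TV}, which Carrapatoso \cite{Car} carried out for the Landau equation with non-mollified soft potentials (Section~\ref{sec:conv}).
\end{enumerate}

\subsection{Notations}
We put $\la v\ra=(1+|v|^2)^{1/2}$, $\|g\|_{L^p_\ell}=\|\la v\ra^\ell g\|_{L^p}$ and $\|g\|_{H^a_\ell}=\|\la v\ra^\ell g\|_{H^a}$. Norms of $f$ are summed over the species. We use freely the standard inequality
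$$
\|g\|_{H^a_\ell}\lesssim\|g\|_{H^{a_0}_{\ell_0}}^{1-\vartheta}\|g\|_{H^{a_1}_{\ell_1}}^{\vartheta},\qquad(a,\ell)=(1-\vartheta)(a_0,\ell_0)+\vartheta(a_1,\ell_1).
$$
The indices $i,j$ are dropped from $\gamma,s,b,Q,F$ when the pair is fixed. The open upper half-plane is $\HH$, and complex powers and arguments are principal.

\section{The collision kernel}\label{sec:kernel}

In this section $n>1$ is arbitrary and $s=1/n$. We use Nevanlinna's representation in the following form \cite[Chapter II]{Don}. If $\Phi:\HH\to\HH$ is holomorphic and $\im\Phi$ tends to $0$ at each point of an open interval $E\subset\R$, then $\Phi$ extends analytically across $E$, and
\begin{equation}\label{eq:nev}
\Phi'(x)=c+\int_{\R\setminus E}\frac{\nu(d\tau)}{(\tau-x)^2},\qquad x\in E,
\end{equation}
for a constant $c\ge0$ and a nonnegative measure $\nu$.

\subsection{The complex deflection angle}
In \eqref{eq:bn} set $q=x_0^{-n}-1\in(0,\infty)$ and $x=tx_0$. Then $p^2=Z(q)$ and $(\pi-\theta)/2=\Theta(q)$, where
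\begin{equation}\label{eq:param}
Z(q)=q(1+q)^{2s-1},\qquad
\Theta(q)=\int_0^1\sqrt{\frac q{q+g(t)}}\,\frac{dt}{\sqrt{1-t^2}},\qquad g(t)=\frac{1-t^n}{1-t^2}.
\end{equation}
The function $g$ is monotone, with $g(0)=1$ and $g(1)=n/2$. Let $q_*=\min(1,n/2)$ be its minimum, and put
$$
U(q)=\sin^2\Theta(q)=1-u .
$$
Since $\sin^2$ is even, $U$ is holomorphic off $(-\infty,-q_*]$, as is $Z$. Both are real on $(-q_*,\infty)$. We have $U\le0$ on $(-q_*,0]$ and $U'>0$ on $[0,\infty)$, and $U$ maps $(0,\infty)$ onto $(0,1)$. At infinity $\Theta$ is analytic in $1/q$, and $\pi/2-\Theta\sim c/q$ with $c>0$. As $b_n=Z'/U'$, we recover the classical bounds
\begin{equation}\label{eq:bsize}
u^{-1-s}\lesssim b_n(u)\lesssim u^{-1-s},\qquad0<u\le1 .
\end{equation}

For $q\in\HH$ the integrand in \eqref{eq:param} lies in the open first quadrant, hence so does $\Theta(q)$. Define
$$
\Omega=\{q\in\HH:\ \arg q+(2s-1)\arg(1+q)<\pi\}.
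$$
Since $0<\arg(1+q)<\arg q$, we have $Z(\Omega)\subset\HH$. If $n\ge2$, then $\Omega=\HH$. The main point is to control $\Theta$ on the boundary of $\Omega$.

\begin{lem}\label{lem:curve}
If $1<n<2$ and $q\in\HH\cap\partial\Omega$, then $\re\Theta(q)\ge\pi/2$.
\end{lem}

\begin{proof}
Here $Z(q)=-\eta^2$ with $\eta>0$, and $0<2s\arg(1+q)<\pi$. Thus
$$
x_0:=(1+q)^{-s}=x_1-ix_2\qquad\text{with }x_1,x_2>0 .
$$
The function $P(x)=1+\eta^2x^2-x^n$ satisfies
\begin{equation}\label{eq:Pt}
(1+q)P(tx_0)=q(1-t^2)+1-t^n,\qquad0\le t\le1 ,
\end{equation}
so it vanishes at $x_0$ and at $\bar x_0$. Because $1<n<2$, there is $c_n>0$ such that
$$
x^n=c_n\int_0^\infty\Big(x-\tau+\frac{\tau^2}{x+\tau}\Big)\tau^{n-2}\,d\tau,\qquad\re x\ge0 .
$$
Taking the second divided difference of $P$ at $x,x_0,\bar x_0$, we obtain
$$
P(x)=\eta^2\big((x-x_1)^2+x_2^2\big)R(x),\qquad R(x)=1-\int_0^\infty\frac\tau{x+\tau}\,\varpi(d\tau),
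$$
where $\varpi(d\tau)=c_n\eta^{-2}\tau^{n-1}|x_0+\tau|^{-2}d\tau$. Since $P(0)>0$, the total mass $|\varpi|$ is less than $1$. For $\re x\ge0$, the formula
$$
R(x)=(1-|\varpi|)+\int_0^\infty\frac x{x+\tau}\,\varpi(d\tau)
$$
shows that $R(x)$ is a nonzero convex combination of points of the disc $|w-\frac12|\le\frac12$. Therefore $\re(1/R)\ge1$, and so $\re R^{-1/2}\ge1$.

By \eqref{eq:param} and \eqref{eq:Pt},
$$
\Theta(q)=\pm\,i\int_{[0,x_0]}\frac{R(x)^{-1/2}\,dx}{\sqrt{(x-x_1)^2+x_2^2}} .
$$
Indeed, as functions of $t\in[0,1)$, the two integrands are continuous, do not vanish and have the same square. On the closed triangle with vertices $0,x_1,x_0$, the radicand has positive real part except at $x_0$, where the singularity is integrable. We may therefore integrate along $[0,x_1]\cup[x_1,x_0]$. The first segment gives a purely imaginary contribution. On the second we put $x=x_1-ix_2\sin\varphi$ and get
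$$
|\re\Theta(q)|=\int_0^{\pi/2}\re R(x_1-ix_2\sin\varphi)^{-1/2}\,d\varphi\ge\frac\pi2 .
$$
Since $\re\Theta(q)>0$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:compact}
Let $q_k\in\Omega$ and suppose that $\Theta(q_k)$ has a finite limit with real part less than $\pi/2$. Then a subsequence of $(q_k)$ converges to a point of $\Omega\cup(-q_*,\infty)$.
\end{lem}

\begin{proof}
We may assume that $q_k\to q$ in the Riemann sphere. The case $q=\infty$ is impossible, since then $\Theta(q_k)\to\pi/2$. The case $q\in\HH\cap\partial\Omega$ is excluded by Lemma~\ref{lem:curve}.

Suppose that $q=-q_*$. The integrand in \eqref{eq:param} stays in the first quadrant, so Fatou's lemma gives
$$
\liminf|\Theta(q_k)|\gtrsim\int_0^1|1-t^n-q_*(1-t^2)|^{-1/2}\,dt .
$$
This integral diverges at $t=1$ if $n<2$, and at $t=0$ if $n\ge2$. This is a contradiction.

It remains to exclude $q=-a$ with $a>q_*$. By Fatou's lemma,
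\begin{equation}\label{eq:fatou}
\liminf\re\Theta(q_k)\ge\int_{\{g<a\}}\frac{\sqrt a\,dt}{\sqrt{a(1-t^2)-(1-t^n)}} .
\end{equation}
If $a\ge\max g$, the right-hand side is at least $\int_0^1(1-t^2)^{-1/2}dt=\pi/2$. If $1<a<n/2$, then $\{g<a\}=[0,t_1)$ with $g(t_1)=a$. On this interval the radicand equals $a(t_1^2-t^2)-(t_1^n-t^n)\le a(t_1^2-t^2)$, so the integral in \eqref{eq:fatou} is again at least $\pi/2$. Finally, if $n/2<a<1$, then $Z$ is real analytic near $-a$ and $Z'(-a)=(1-a)^{2s-2}(1-2sa)<0$. Hence $\im Z<0$ at the points of $\HH$ near $-a$, and these points are not in $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}
\emph{Step 1.} Let $\Omega_0=\{q\in\Omega:\re\Theta(q)<\pi/2\}$. The function $\sin^2$ maps the half-strip $\{0<\re w<\pi/2,\ \im w>0\}$ conformally onto $\HH$. It is a homeomorphism between the closures and sends the side $\re w=\pi/2$ onto $[1,\infty)$. In particular $U(\Omega_0)\subset\HH$.

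Let $q_k\in\Omega_0$ and $U(q_k)\to U_0\in\HH\cup(-\infty,1)$. By Lemma~\ref{lem:compact}, along a subsequence,
\begin{equation}\label{eq:alt}
q_k\to q\in\Omega_0\quad\text{if }U_0\in\HH,\qquad\quad q_k\to q\in(-q_*,\infty)\quad\text{if }U_0\in(-\infty,1).
\end{equation}
The first statement says that $U:\Omega_0\to\HH$ is proper. Hence all points of $\HH$ have the same finite number of preimages, counted with multiplicity.

The equation $U(q)=1/2$ has exactly one solution $q_0$ in $(-q_*,\infty)$. It satisfies $q_0>0$ and $U'(q_0)>0$, and the points of $\HH$ near $q_0$ belong to $\Omega_0$. By \eqref{eq:alt}, all preimages of a point of $\HH$ near $1/2$ are near $q_0$. So there is exactly one, and $U:\Omega_0\to\HH$ is biholomorphic.

\smallskip\noindent
\emph{Step 2.} The function $\Phi=Z\circ U^{-1}$ maps $\HH$ into $\HH$. By \eqref{eq:alt} its imaginary part tends to $0$ on $(-\infty,1)$, and its boundary value at $1-u\in(0,1)$ is $p^2$. Thus $b_n(u)=\Phi'(1-u)$, and \eqref{eq:nev} gives \eqref{eq:ruth} up to the constant
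$$
c=\lim_{x\to-\infty}\frac{\Phi(x)}x=\lim_{q\downarrow-q_*}\frac{Z(q)}{U(q)} .
$$
If $n\le2$, then $Z$ is bounded on $(-q_*,0)$, so $c=0$. If $n>2$ and $-1<q<0$, dropping the term $-t^n$ from the radicand gives
$$
|\Theta(q)|\ge\int_0^1\frac{\sqrt{|q|}\,dt}{\sqrt{1+q+|q|t^2}},\qquad\text{hence}\qquad|U(q)|=\sinh^2|\Theta(q)|\ge\frac{|q|}{1+q}.
$$
So $|Z/U|\le(1+q)^{2s}$, and again $c=0$.

\smallskip\noindent
\emph{Step 3.} We have $(u+\tau)^{-2}=4\int_0^\infty ke^{-k(1+2\tau)}e^{k\cos\theta}\,dk$. It therefore suffices to know that each kernel $e^{k\cos\theta}$, $k>0$, is subordinate. This is a theorem of Hartman and Watson \cite{HW}; see also \cite{Yor}. They show that there is a probability density $\eta_k$ on $(0,\infty)$ with
$$
\int_0^\infty e^{-a^2t}\eta_k(t)\,dt=\mathrm I_a(k)/\mathrm I_0(k),\qquad a\ge0,
$$
where $\mathrm I_a$ is the modified Bessel function. Comparing the Legendre expansions
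$$
e^{k\cos\theta}=\sqrt{\frac\pi{2k}}\sum_l(2l+1)\mathrm I_{l+1/2}(k)P_l(\cos\theta),\qquad
\mathsf h_t=\sum_l\frac{2l+1}{4\pi}e^{-l(l+1)t}P_l(\cos\theta),
$$
we get \eqref{eq:sub} with $\omega$ a positive multiple of $e^{-t/4}\eta_k$. \qed

\begin{rem}\label{rem:dim}
In dimension $d>3$ the angular kernel is a multiple of $\big(\frac{p^2}{u(1-u)}\big)^{(d-3)/2}b_n(u)$. By \eqref{eq:ruth}, the function $p^2/(1-u)=\int(u+\tau)^{-1}(1+\tau)^{-1}\nu_n(d\tau)$ is a Stieltjes function, hence so is its square root. The kernel is therefore completely monotone on $(0,\infty)$ and vanishes at infinity. By Bernstein's theorem and Step 3, with $l+\frac{d-2}2$ in place of $l+\frac12$, it is subordinate on $\mathbb S^{d-1}$. We make no claim for $d=2$.
\end{rem}

\subsection{Angular moments}

\begin{prop}\label{prop:ang}
For every $n>1$,
$$
\int_0^1u^2b_n\,du\le(1-s)\int_0^1u\,b_n\,du .
$$
\end{prop}

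\begin{proof}
Let $q\in\HH$ with $\re q>-1/2$, and let $y\ge1/2$. Then $0<\arg(q+y)<\min(\arg q,\pi/2)$. So $q^{1/2}(q+y)^{-3/2}$ has positive real part, which means that $\re\sqrt{q/(q+y)}$ decreases in $y$. Now $g(t)\ge1/(1+t)\ge1/2$, and $1/(1+t)$ is the function $g$ for $n=1$. For $n=1$ the integral in \eqref{eq:param} is elementary, and we obtain
$$
\re\Theta(q)\le\re\,\arccos\frac1{1+2q}<\frac\pi2 .
$$
Hence $Y=\tan^2\Theta=U/(1-U)$ maps the quadrant $\{\re q>-1/2\}\cap\HH$ into $\HH$. The map $W=q(1+q)$ is conformal from this quadrant onto $\HH$. By \eqref{eq:nev} with $E=(0,\infty)$, $Y$ is a concave function of $W>0$. It vanishes at $W=0$, so $W/Y$ is nondecreasing. It follows that
$$
\frac Z{Y^s}=\Big(\frac q{1+q}\Big)^{1-s}\Big(\frac WY\Big)^s
$$
is nondecreasing in $q>0$.

Since $Y=(1-u)/u$, this says that $p^2$ is the product of $u^{-s}(1-u)^s$ and a nonincreasing function of $u$. Integration by parts and Chebyshev's integral inequality give
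$$
\frac{\int_0^1u^2b_n\,du}{\int_0^1ub_n\,du}=\frac{2\int_0^1up^2\,du}{\int_0^1p^2\,du}\le\frac{2\int_0^1u^{1-s}(1-u)^s\,du}{\int_0^1u^{-s}(1-u)^s\,du}=1-s.\qedhere
$$
\end{proof}

\section{A priori estimates}\label{sec:apriori}

From now on we assume \eqref{H}. We extend $b_{ij}$ to all $u>0$ by \eqref{eq:ruth}. For small $\eps>0$, let $Q^\eps_{ij}$ be the operator \eqref{eq:Q} with kernel $\alpha(r)b^\eps(u)$, where
$$
\alpha(r)=(\eps^2+r^2)^{\gamma/2},\qquad b^\eps(u)=b(u+\delta),\qquad\delta=e^{-1/\eps}.
$$
The value $\eps=0$ refers to the true kernel. Note that $r|\alpha'|\le|\gamma|\alpha$, that $b^\eps$ increases to $b$ as $\eps\to0$, and that $b^\eps$ is still of the form \eqref{eq:ruth}. We consider the system
\begin{equation}\label{eq:approx}
\partial_tf_i=\eps\Delta f_i+\sum_jQ_{ij}^\eps(f_j,f_i),\qquad f|_{t=0}=f_0 .
\end{equation}

The kernel being bounded, we have $\|Q^\eps(g,f)\|_{L^1_\ell}\le C_{\eps,\ell}(\|g\|_{L^1_\ell}\|f\|_{L^1}+\|g\|_{L^1}\|f\|_{L^1_\ell})$. By translation invariance, $\partial Q^\eps(g,f)=Q^\eps(\partial g,f)+Q^\eps(g,\partial f)$. The usual fixed point argument, the conservation of the $M_i$ and Gronwall's lemma then give a nonnegative solution in $C^1([0,\infty);\Sch^N)$. It satisfies $f_i(t)\ge e^{-C_\eps t}e^{\eps t\Delta}f_{0,i}$, so it has a Gaussian lower bound for $t>0$.

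Until Section~\ref{ssec:proof}, $f$ denotes this solution on $[0,1/\eps]$. Constants may depend on $f_0$ and on the parameters of the system, but not on $\eps$ or $t$. The energy grows at a rate $O(\eps)$, so it is bounded, and there is $R_0\ge1$ with
\begin{equation}\label{eq:bulk}
\int_{|v|\le R_0}f_i(t)\ge M_i/2 .
\end{equation}

\subsection{Fisher information}
We first record a local form of Glaeser's inequality. If $0\le g\in\Sch$ and $\eta>0$, then
\begin{equation}\label{eq:glaeser}
\frac{|\nabla g|^2}g(v)\le2\sup_{B_\eta(v)}|\nabla^2g|+\frac{4g(v)}{\eta^2},
\end{equation}
where the quotient is set to $0$ on $\{g=0\}$. This is clear if $2g/|\nabla g|>\eta$. Otherwise it follows from Taylor's formula at distance $2g/|\nabla g|$ in the direction $-\nabla g$. Taking $\eta=1$ gives
\begin{equation}\label{eq:wfisher}
\int\la v\ra^k\frac{|\nabla g|^2}g\lesssim\|g\|_{H^4_{k+4}} .
\end{equation}
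Moreover $g\mapsto\nabla\sqrt g$ is continuous from the nonnegative functions of $\Sch$ to every $L^2_k$. This follows by dominated convergence. On the zero set of the limit one uses \eqref{eq:glaeser} with $\eta\to0$, and the fact that $\nabla^2g=0$ almost everywhere on $\{g=0\}$. In particular $\II$ is continuous, and so are the functionals
$$
\DD_k(f)=\sum_{i,j}\iint\la z\ra^k\,|z\times\xi_{ij}|^2F_{ij}\,dv\,dv_*,\qquad
\xi_{ij}=\frac{\nabla\log f_i(v)}{m_i}-\frac{\nabla\log f_j(v_*)}{m_j}.
$$

On the sphere, let $J(F)=\int_{\Sp}|\nabla_\sigma F|^2/F$. For smooth positive $F$,
\begin{equation}\label{eq:BE}
J(e^{t\Delta_\sigma}F)\le e^{-2\Lambda t}J(F).
\end{equation}
This holds with $\Lambda=2$ in general, by the Bakry--\'Emery inequality \cite[Section 5.7]{BGL}, and with $\Lambda=19/4$ for even $F$, by \cite{GS}.

\begin{prop}\label{prop:fisher}
There is $c>0$ such that, for small $\eps$ and $0\le t_1\le t_2$,
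\begin{equation}\label{eq:fisher}
\II(f(t_2))+c\int_{t_1}^{t_2}\DD_{-5}(f)\,dt\le\II(f(t_1)).
\end{equation}
\end{prop}

\begin{proof}
Steps 1 and 2 follow \cite{ISV}, with the weights of \cite{JWY,Zhu,DH}.

\smallskip\noindent
\emph{Step 1.} Write $\la I'(g),h\ra=\int2\nabla\log g\cdot\nabla h-|\nabla\log g|^2h$. We claim that
\begin{equation}\label{eq:dI}
I(f_i(t_2))-I(f_i(t_1))\le\int_{t_1}^{t_2}\sum_j\la I'(f_i),Q^\eps_{ij}(f_j,f_i)\ra\,dt .
\end{equation}
To see this, differentiate $\int|\nabla f_i|^2/(f_i+\eta)$. The Laplacian contributes a nonpositive term, by convexity and translation invariance. The collision term is $Q_i^+-L_if_i$, with $0\le Q_i^+\in\Sch$ and $L_i\in W^{1,\infty}$. For every vector $P$,
$$
2P\cdot\nabla Q_i^+-\tfrac12|P|^2Q_i^+\le2|\nabla Q_i^+|^2/Q_i^+ .
$$
Letting $\eta\to0$ with Fatou's lemma gives \eqref{eq:dI}. It also gives $\int|\nabla\log f_i|^2Q_i^+<\infty$ for almost every $t$, which justifies the computations below.

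Let $\BB F=\int_{\Sp}b^\eps(F'-F)\,d\sigma'$ and $m_{ij}=m_im_j/(m_i+m_j)$. For functions of $(v,v_*)$ put
$$
\II_{ij}(F)=\iint\frac{|\nabla_vF|^2}{m_iF}+\frac{|\nabla_{v_*}F|^2}{m_jF}
=\iint\frac{|\nabla_VF|^2}{(m_i+m_j)F}+\frac{|\partial_rF|^2+r^{-2}|\nabla_\sigma F|^2}{m_{ij}F}.
$$
The function $F_{ij}$ is a product, and the marginals of $\alpha\BB F_{ij}$ are $Q^\eps_{ij}(f_j,f_i)$ and $Q^\eps_{ji}(f_i,f_j)$. Therefore
$$
\sum_{i,j}\frac1{m_i}\la I'(f_i),Q_{ij}^\eps(f_j,f_i)\ra=\frac12\sum_{i,j}\la\II_{ij}'(F_{ij}),\alpha\BB F_{ij}\ra .
$$

\noindent
\emph{Step 2.} Fix $i,j,V$ and $r$. By Theorem~\ref{thm:kernel},
$$
\BB=\int_0^\infty(e^{t\Delta_\sigma}-1)\,\omega(t)\,dt=-\phi(-\Delta_\sigma),\qquad\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\omega(t)\,dt,
$$
and $\omega$ is integrable because $b^\eps$ is bounded. The function $\phi$ is increasing and concave, with $\phi(0)=0$.

If $\partial$ is a derivative in $V$ or $r$ and $\zeta=\partial\log F$, then
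$$
\int_{\Sp}2\zeta\,\partial\BB F-\zeta^2\BB F=-\frac12\iint b^\eps(F+F')(\zeta'-\zeta)^2\,d\sigma\,d\sigma'.
$$
So the derivatives in $V$ contribute nonpositive terms. For $\partial_r$ there is the additional term $-\alpha'(r)\iint b^\eps(\zeta'-\zeta)(F'-F)$. Leaving out the common factor $1/m_{ij}$, the radial contribution is thus at most
$$
\frac{\alpha'(r)^2}{2\alpha}\iint b^\eps\frac{(F'-F)^2}{F+F'}
\le\frac{\gamma^2\alpha}{r^2}\iint b^\eps\big(\sqrt{F'}-\sqrt F\big)^2
\le\frac{\gamma^2\alpha}{r^2}\,\frac{\phi(\lambda_1)}{2\lambda_1}\,J(F).
$$
In the last step we expanded $\sqrt F$ in spherical harmonics and used that $\phi(\lambda)/\lambda$ decreases. Here $\lambda_1=2$ in general, and $\lambda_1=6$ if $F$ is even. By the convexity of $J$ and \eqref{eq:BE}, the angular contribution is
$$
\frac\alpha{r^2}\la J'(F),\BB F\ra\le\frac\alpha{r^2}\int_0^\infty\big(J(e^{t\Delta_\sigma}F)-J(F)\big)\omega(t)\,dt\le-\frac\alpha{r^2}\phi(2\Lambda)J(F).
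$$
Since $F_{ii}$ is even, the sum of the two contributions is at most $-\beta_{ij}\alpha r^{-2}J(F)$, with
$$
\beta_{ii}=\Big(1-\frac{\gamma^2}{12}\Big)\phi(6),\qquad\beta_{ij}=\phi(4)-\frac{\gamma^2}4\phi(2)\quad(i\ne j).
$$

\noindent
\emph{Step 3.} The numbers $\phi(2)$ and $\phi(6)$ are the eigenvalues of $-\BB$ in degrees $1$ and $2$:
$$
\phi(2)=8\pi\int_0^1u\,b^\eps\,du,\qquad\phi(6)=24\pi\int_0^1u(1-u)\,b^\eps\,du .
$$
They have positive limits as $\eps\to0$. Since $\gamma^2<9$, this bounds $\beta_{ii}$ from below. By Proposition~\ref{prop:ang}, $\lim\phi(6)/\phi(2)\ge3s$, and by concavity $2\phi(4)\ge\phi(2)+\phi(6)$. Hence, for $i\ne j$,
$$
\liminf_{\eps\to0}\frac{\beta_{ij}}{\phi(2)}\ge\frac{1+3s}2-\frac{(4s-1)^2}4=\frac{n^2+14n-16}{4n^2}.
$$
This is positive exactly when $n>n_*$. Finally $|\nabla_\sigma\log F_{ij}|=m_{ij}|z\times\xi_{ij}|$ and $\alpha r^{-2}\ge\la z\ra^{-5}$, which gives \eqref{eq:fisher}.
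\end{proof}

By Sobolev's inequality $\|f(t)\|_{L^3}\le C$. Since $-3<\gamma_{ij}<-1$, splitting the convolutions at distance $1$ yields
\begin{equation}\label{eq:pot}
\big\|f_j*|\cdot|^{\gamma_{ij}}\big\|_{L^3}+\big\|f_j*|\cdot|^{\gamma_{ij}+1}\big\|_{L^\infty}\le C .
\end{equation}

\subsection{Estimates on the collision operator}
Fix $v_*$, and regard functions of $v$ as functions of $z=v-v_*$. The vector $v'-v_*=r((1-\kappa)\sigma+\kappa\sigma')$ makes an angle $\psi=\psi(u)\le\theta$ with $z$. Its length is $\rho r$, where
$$
\rho^2=1-4\kappa(1-\kappa)u\ge1-u .
$$
Let $\MM_\psi h(z)$ be the average of $h$ over the circle of vectors of length $|z|$ at angle $\psi$ from $z$. On each sphere, $\MM_\psi$ is symmetric and is a contraction of every $L^p$. Taylor's formula along great circles gives
\begin{equation}\label{eq:mean}
\|\MM_\psi h-h\|_{L^p(\Sp)}\lesssim u\,\|\nabla_\sigma^2h\|_{L^p(\Sp)} .
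\end{equation}
Consider the mutually adjoint operators
$$
T_uh(z)=\alpha(r)\big[\MM_\psi h(\rho z)-h(z)\big],\qquad
T_u^*h(z)=\rho^{-3}\alpha(r/\rho)\,\MM_\psi h(z/\rho)-\alpha(r)h(z).
$$
Exchanging $\sigma$ and $\sigma'$ gives
\begin{equation}\label{eq:weak}
\la Q^\eps(g,f),h\ra=\iiint\alpha b^\eps g_*f\,(h'-h)=4\pi\int_{\R^3}g_*\int_0^1b^\eps\,\la f,T_uh\ra\,du\,dv_* .
\end{equation}
We have $\rho^3\alpha(r)\le\alpha(r/\rho)\le\min(\alpha(r),\rho^{-\gamma}r^\gamma)$. Treating $u\le1/2$ and $u>1/2$ separately, and using $\gamma<-1$, we find
\begin{equation}\label{eq:cancel}
0\le\rho^{-3}\alpha(r/\rho)-\alpha(r)\lesssim u\rho^{-3-\gamma}r^\gamma,\qquad\quad\int_0^1u\rho^{-3-\gamma}b\,du<\infty .
\end{equation}
This is the cancellation lemma of \cite{ADVW} for general masses.

\begin{lem}\label{lem:upper}
Let $f,g,h\in\Sch$.
\begin{enumerate}[(i)]
\item For $0\le a\le2$, uniformly in $\eps\ge0$,
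$$
|\la Q^\eps(g,f),h\ra|\lesssim\|g\|_{L^2_4}\|f\|_{H^a_2}\|h\|_{H^{2-a}_2}.
$$
\item We have $\|Q(g,f)\|_{L^1}\le C_f\|g\|_{L^1}$, where $C_f$ is a continuous seminorm of $f$ in $\Sch$. If $g\ge0$, then $\int Q(g,f)\operatorname{sign}f\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A_R=\{R\le|z|\le2R\}$. We claim that
\begin{equation}\label{eq:shell}
\int_0^1b\,\big(\|T_uh\|_{L^2(A_R)}+\|T_u^*h\|_{L^2(A_R)}\big)du\lesssim R^\gamma(R^{3/2}+R^2)\|h\|_{H^2}.
\end{equation}
By \eqref{eq:cancel}, the range $u>1/2$ contributes $O(R^{\gamma+3/2}\|h\|_{L^\infty})$. So does the error made by replacing $\rho^{-3}\alpha(r/\rho)$ with $\alpha(r)$. For $u\le1/2$, \eqref{eq:mean} and $1-\rho\le u$ give
$$
\|\MM_\psi h(\rho^{\pm1}\cdot)-h\|_{L^2(A_R)}\lesssim u\big(R\|\nabla h\|_{L^2(B_{4R})}+R^2\|\nabla^2h\|_{L^2}\big)\lesssim uR^2\|h\|_{H^2},
$$
where we used $\|\nabla h\|_{L^2(B_{4R})}\lesssim R\|\nabla h\|_{L^6}$. This proves \eqref{eq:shell}.

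By the Cauchy--Schwarz inequality for $R\le1$, and by $r\le2\la v\ra\la v_*\ra$ for $R\ge1$,
$$
\int|g_*|\,\|f\|_{L^2(v_*+A_R)}\,dv_*\lesssim\min(R^{3/2},R^{-2})\,\|g\|_{L^2_4}\|f\|_{L^2_2}.
$$
Summing over dyadic $R$ in \eqref{eq:weak} proves the case $a=0$, since $-3<\gamma<0$. The case $a=2$ is identical, with $T_u^*$ acting on $f$. The other cases follow by interpolation.

(ii) Here $\eps=0$. For every $u$ we have $\|T_u^*f\|_{L^1}\le2\int r^\gamma|f|$. For $u\le1/2$, the decomposition above gives $\|T_u^*f\|_{L^1}\lesssim u\sum_{k\le2}\int r^{\gamma+k}|\nabla^kf|$. Hence
$$
\int_0^1b\,\|T_u^*f\|_{L^1}\,du\le C_f\la v_*\ra^\gamma\int_0^1\min(1,u\la v_*\ra^2)\,u^{-1-s}\,du\lesssim C_f\la v_*\ra^{\gamma+2s}\le C_f .
$$
This proves the bound. It also shows that $Q(g,f)$ is the $L^1$ limit of the operators $\tilde Q(g,f)$ obtained by removing small values of $u$. For these, $\int\tilde Q(g,f)\operatorname{sign}f\le\int\tilde Q(g,|f|)=0$.
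\end{proof}

We return to the solution of \eqref{eq:approx}. Put $s_0=\min_is_{ii}>1/2$ and
$$
\EE_i(h)=\iiint\alpha_{ii}\,b_{ii}^\eps\,f_i(v_*)\,(h'-h)^2\,d\sigma'\,dv\,dv_* .
$$

\begin{lem}\label{lem:coer}
For $h\in H^1$ we have $\|h\|_{H^{s_0}_{-2}}^2\lesssim\EE_i(h)+\eps\|\nabla h\|_{L^2}^2+\|h\|_{L^2}^2$.
\end{lem}

\begin{proof}
Only collisions between equal masses occur. Let $g=f_i\mathbf 1_{|v|\le R_0}$, $w=\la v\ra^{-2}$ and $\tilde h=wh$. By \eqref{eq:bsize}, the coercivity estimate of \cite{ADVW} gives
$$
\|\tilde h\|_{H^s}^2\lesssim\iiint_{u\le1/2}b\,g_*(\tilde h'-\tilde h)^2+\|\tilde h\|_{L^2}^2 .
$$
Its constant depends on $g$ only through a lower bound on the mass and upper bounds on the $L^1_1$ and $L\log L$ norms. These follow from \eqref{eq:bulk} and the $L^3$ bound.

Let $|v_*|\le R_0$, $u\le1/2$ and $v_\tau=v+\tau(v'-v)$ with $0\le\tau\le1$. This point is given by the formula for $v'$ with $\tau\kappa$ in place of $\kappa$. Hence $\la v_\tau\ra\approx\la v\ra$. Also, after averaging over the azimuth, the change of variables $v\mapsto v_\tau$ costs a factor at most $2^{3/2}$. Since $|v'-v|=r\sqrt u$, we get
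$$
(\tilde h'-\tilde h)^2\lesssim w^2(h'-h)^2+u\,h'^2,\qquad(\tilde h'-\tilde h)^2\lesssim u\int_0^1\la v_\tau\ra^2|\nabla\tilde h(v_\tau)|^2\,d\tau .
$$
For $u\ge\delta$ we use the first bound, with $w^2\lesssim\alpha$ and $b\lesssim b^\eps$. This range contributes $O(\EE_i(h)+\|h\|_{L^2}^2)$. For $u\le\delta$ the second bound gives $O(\delta^{1-s}\|h\|_{H^1}^2)$, and $\delta^{1-s}\lesssim\eps$.
\end{proof}

\subsection{Moments estimates}
Let $K_\ell(t)=1+\sup_{\tau\le t}\|f(\tau)\|_{L^1_\ell}$. For an integer $k\ge2$ put $\varphi_i(v)=(m_i|v|^2)^k$. Then
\begin{equation}\label{eq:mom}
\sum_{i,j}\int Q^\eps_{ij}(f_j,f_i)\varphi_i=\sum_{i,j}\iint_{|v_*|\le|v|}\alpha_{ij}\,G^\eps_{ij}\,F_{ij},\qquad G_{ij}^\eps=\BB\big[\varphi_i(v)+\varphi_j(v_*)\big].
\end{equation}
If $H_l$ is a homogeneous harmonic polynomial of degree $l$, the operator $\BB$ multiplies $|z|^{2a}H_l(z)$ by $-\phi(l(l+1))$. So $G_{ij}^\eps$ is a homogeneous polynomial of degree $2k$ in $(v,v_*)$ which vanishes for $z=0$, and its coefficients converge as $\eps\to0$. In particular, for all $\eps\ge0$,
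\begin{equation}\label{eq:G}
|G_{ij}^\eps|\lesssim r\,|v|^{2k-1}\qquad\text{when }|v_*|\le|v| .
\end{equation}
With \eqref{eq:pot} and Gronwall's lemma we obtain
\begin{equation}\label{eq:crude}
K_\ell(t)\le C_\ell\,e^{C_\ell t}\qquad\text{for every }\ell .
\end{equation}
This suffices for existence. It will be improved in Proposition~\ref{prop:moments}.

\subsection{Regularity estimates}

\begin{prop}\label{prop:reg}
For every integer $k\ge1$ there are $\ell$ and $C$ such that $\|f(t)\|_{H^k}\le CK_\ell(t)^C$.
\end{prop}

\begin{proof}
We call a quantity \emph{controlled} if it satisfies a bound of this type.

\smallskip\noindent
\emph{Step 1.} For $p\ge2$ and $x,y\ge0$, the inequality between arithmetic and geometric means gives (compare \cite{Alo})
$$
p\,x(y^{p-1}-x^{p-1})\le(p-1)(y^p-x^p)-(y^{p/2}-x^{p/2})^2 .
$$
For $p=2$ this is an identity, valid for all real $x,y$. Let $h=f_i^{p/2}$. We insert the inequality in \eqref{eq:weak}, use \eqref{eq:cancel}, and discard the negative terms with $j\neq i$:
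$$
\frac d{dt}\|h\|_{L^2}^2+\EE_i(h)+\eps\|\nabla h\|_{L^2}^2\lesssim\sum_j\int(f_j*|\cdot|^{\gamma_{ij}})\,h^2\lesssim\|h\|_{L^3}^2 .
$$
The last step is \eqref{eq:pot}. By Lemma~\ref{lem:coer},
\begin{equation}\label{eq:energy}
\frac d{dt}\|h\|_{L^2}^2+\|h\|_{L^2}^2+c\|h\|_{H^{s_0}_{-2}}^2\lesssim\|h\|_{L^2}^2+\|h\|_{L^3}^2 .
\end{equation}
Now $H^{s_0}\subset L^q$ with $q=6/(3-2s_0)>3$. H\"older's inequality between $L^q_{-2}$ and a weighted $L^{2/p}$, followed by Young's inequality, bounds the right-hand side by $\eta\|h\|_{H^{s_0}_{-2}}^2+C_\eta\|f_i\|_{L^1_\ell}^p$, for some $\ell$ and any $\eta>0$. Thus $\|f\|_{L^p}$ is controlled for every $p<\infty$.

\smallskip\noindent
\emph{Step 2.} If $1/q=1/2+1/(2p)$, then $\|\nabla f_i\|_{L^q}^2\le I(f_i)\|f_i\|_{L^p}$ and $W^{1,q}\subset H^{1-3/(2p)}$. Moreover
\begin{equation}\label{eq:L2}
\|f\|_{L^2_\ell}\lesssim\|f\|_{L^3}^{3/4}\|f\|_{L^1_{4\ell}}^{1/4}\lesssim K_{4\ell}^{1/4}.
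\end{equation}
By interpolation, $\|f\|_{H^a_\ell}$ is controlled for all $a<1$ and all $\ell$. We fix $a_0\in(2-2s_0,1)$.

\smallskip\noindent
\emph{Step 3.} For $|\beta|\le k$ we differentiate \eqref{eq:approx} by Leibniz's rule and test against $h=\partial^\beta f_i$. The terms $Q_{ij}^\eps(f_j,h)$ are treated as in \eqref{eq:energy} with $p=2$. The other terms are multiples of
$$
\la Q_{ij}^\eps(\partial^{\beta_1}f_j,\partial^{\beta-\beta_1}f_i),\partial^\beta f_i\ra,\qquad k_1=|\beta_1|\ge1 .
$$
We apply Lemma~\ref{lem:upper}(i) with $a=3/2$ if $k_1=1$, and with $a=2$ if $k_1\ge2$. This bounds such a term by $\prod_{l=1}^3\|f\|_{H^{a_l}_4}$, where
$$
(a_1,a_2,a_3)=(1,k+\tfrac12,k+\tfrac12)\quad\text{or}\quad(k_1,k-k_1+2,k).
$$
In both cases $1\le a_l\le k+\frac12$ and $a_1+a_2+a_3=2k+2$. Put $X=\|f\|_{H^{k+s_0}_{-2}}$. For $\ell$ large,
$$
\|f\|_{H^{a_l}_4}\lesssim X^{\vartheta_l}\|f\|_{H^{a_0}_\ell}^{1-\vartheta_l},\qquad\vartheta_l=\frac{a_l-a_0}{k+s_0-a_0}<1,\qquad\sum_{l=1}^3\vartheta_l=\frac{2k+2-3a_0}{k+s_0-a_0}<2 .
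$$
The last inequality is the condition $a_0>2-2s_0$. The right-hand side of \eqref{eq:energy} is $O(\|f\|_{H^{k+1/2}}^2)$, so it too involves a power of $X$ less than $2$. We sum over $i$ and $\beta$ and use Young's inequality. With $y=\sum_{i,\beta}\|\partial^\beta f_i\|_{L^2}^2$, we obtain $y'+y\le CK_\ell^C$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{ssec:proof}
Denote the solution of \eqref{eq:approx} by $f^\eps$ and fix $T$. By \eqref{eq:crude}, \eqref{eq:L2} and Proposition~\ref{prop:reg}, $f^\eps$ is bounded on $[0,T]$ in every $H^k_\ell$. By Lemma~\ref{lem:upper}(i), $\partial_tf^\eps$ is bounded in $L^2_{-2}$. Hence a subsequence converges in $C([0,T];\Sch^N)$, for every $T$, to some $f\ge0$.

For $h\in\Sch$ we have $|T_uh|\le C_h\,u\,(r^{\gamma+1}+r^{\gamma+2})$, so we can pass to the limit in \eqref{eq:weak}. Thus $f$ solves \eqref{eq:B}. By Lemma~\ref{lem:upper} and Leibniz's rule, the right-hand side of \eqref{eq:B} is continuous in time with values in $L^1$ and in every $H^k_{-2}$. So the equation holds pointwise.

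The conservation laws, \eqref{eq:bulk}, \eqref{eq:fisher}, \eqref{eq:pot} and Proposition~\ref{prop:reg} pass to the limit. So does the identity for the moments given by \eqref{eq:mom}. The entropy of $f^\eps$ is bounded below in terms of its mass and energy. Hence the $H$-theorem for \eqref{eq:approx} and Fatou's lemma give
\begin{equation}\label{eq:intD}
\int_0^\infty D(f(t))\,dt<\infty .
\end{equation}

Let $\tilde f$ be another nonnegative solution in $C([0,T];\Sch^N)$ and put $h=f-\tilde f$. Then
$$
\partial_th_i=\sum_j\big[Q_{ij}(\tilde f_j,h_i)+Q_{ij}(h_j,f_i)\big].
$$
Lemma~\ref{lem:upper}(ii) gives $\frac d{dt}\|h\|_{L^1}\le C_T\|h\|_{L^1}$, so $h=0$. \qed

\section{Convergence to equilibrium}\label{sec:conv}

In this section $f$ is the solution given by Theorem~\ref{thm:global}.

\subsection{Slow growth of the moments}
When $m_i\neq m_j$, the polynomial $G_{ij}=G^0_{ij}$ vanishes only to first order on the diagonal. We control the resulting singularity by the entropy dissipation. For the Landau--Coulomb equation, the entropy dissipation is used in moment estimates in \cite{CDH}. Here we need the gain in weight that comes from the large radius of the collision spheres.

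\begin{lem}\label{lem:near}
For all $i,j$ and $v_0\in\R^3$,
$$
\int_{|v-v_0|\le1}|v-v_0|^{\gamma_{ij}+1}f_i(t,v)\,dv\lesssim\la v_0\ra D(f(t))+\la v_0\ra^{-2}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:pot} we may assume $R:=|v_0|\ge2(R_0+1)$. Put $w(v)=|v-v_0|^{\gamma+1}\mathbf 1_{|v-v_0|\le1}$. By \eqref{eq:bulk} for the species $j$,
$$
\int wf_i\lesssim\iint_{|v_*|\le R_0}w\,F_{ij}\le\int_{\R^3}\int_{R/2}^{2R}\int_{\Sp}w(V+\kappa r\sigma)\,F_{ij}\,d\sigma\,r^2dr\,dV .
$$
The set of $\sigma$ with $|V+\kappa r\sigma-v_0|\le\eta$ has measure $O(\eta^2/R^2)$. Since $(\gamma+1)/s=2/s-4>-2$, it follows that $\|w\|_{L^{1/s}(d\sigma)}\lesssim R^{-2s}$. By \eqref{eq:bsize} and the embedding $H^s(\Sp)\subset L^{2/(1-s)}(\Sp)$,
$$
\|F\|_{L^{1/(1-s)}(\Sp)}\lesssim\iint b\big(\sqrt{F'}-\sqrt F\big)^2d\sigma\,d\sigma'+\int_{\Sp}F\,d\sigma .
$$
H\"older's inequality on the sphere now gives
$$
\int wf_i\lesssim R^{-2s}\Big(R^{-\gamma}D(f)+\iint_{r\ge R/2}F_{ij}\Big).
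$$
We have $-2s-\gamma=2s-1<1$, and the last integral is $O(R^{-2})$ by the conservation of energy.
\end{proof}

\begin{prop}\label{prop:moments}
For every $\ell$ we have $K_\ell(t)\le C_\ell(1+t)$. For every $k$ there is $A_k$, independent of $\ell$, such that $\|f(t)\|_{H^k_\ell}\le C_{k,\ell}(1+t)^{A_k}$.
\end{prop}

\begin{proof}
We estimate \eqref{eq:mom} with $\eps=0$. If $v_*=0\ne v$ and $0<u<1$, the collision splits the energy $m_i|v|^2$ into two positive parts. Since $k\ge2$, this gives $G_{ij}(v,0)<0$. By continuity and homogeneity there is $L\ge2$ such that $G_{ij}\le-c|v|^{2k}$ for $|v_*|\le|v|/L$. Hence, by \eqref{eq:bulk},
$$
\iint_{|v_*|\le|v|/L}r^\gamma G_{ij}F_{ij}\le C-c\int\la v\ra^{2k+\gamma}f_i .
$$

In the region $|v|/L\le|v_*|\le|v|$ we use \eqref{eq:G}. For $r\ge1$ we have $r^{\gamma+1}\le1$, and the mass of $f_j$ in this region is $O(\la v\ra^{-2})$. For $r\le1$ we apply Lemma~\ref{lem:near} to $f_j$. We get
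$$
\iint_{|v|/L\le|v_*|\le|v|}r^\gamma G_{ij}F_{ij}\lesssim\int\la v\ra^{2k-3}f_i+D(f)\int\la v\ra^{2k}f_i .
$$
As $\gamma>-3$, the function $C\la v\ra^{2k-3}-c\la v\ra^{2k+\gamma}$ is bounded above. So $y=1+\sum_i\int\varphi_if_i$ satisfies $y'\le C+CD(f)\,y$. By \eqref{eq:intD}, $y\lesssim1+t$.

For the second statement we combine $\|f\|_{H^k_\ell}^2\lesssim\|f\|_{H^{2k}}\|f\|_{L^2_{2\ell}}$ with Proposition~\ref{prop:reg} and \eqref{eq:L2}.
\end{proof}

\subsection{Decay of the relative Fisher information}
By \eqref{eq:norm} and the conservation laws,
$$
\II(f|\mu):=\sum_i\frac1{m_i}\int f_i\,|\nabla\log f_i+m_iv|^2=\II(f)-3\sum_iM_i .
$$
We use the following inequality of Desvillettes and Villani \cite[Theorem 1]{DV}. Let $g$ be a probability density with finite Fisher information, mean $\bar v$ and covariance matrix $\Sigma$, and let $\lambda_{\max}$ be the largest eigenvalue of $\Sigma$. Then
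\begin{equation}\label{eq:DV}
(\tr\Sigma-\lambda_{\max})\int g\,\Big|\nabla\log g+\frac{3(v-\bar v)}{\tr\Sigma}\Big|^2\le\frac12\iint gg_*\,\big|z\times(\nabla\log g-\nabla\log g_*)\big|^2 .
\end{equation}

\begin{lem}\label{lem:DV}
For all $t\ge0$ we have $\II(f(t)|\mu)\lesssim\DD_0(f(t))$.
\end{lem}

\begin{proof}
Let $\bar v_i$ and $\Sigma_i$ be the mean and covariance of $f_i/M_i$, and let $T_i=m_i\tr\Sigma_i/3$. They are bounded by the conservation of energy. The Cram\'er--Rao inequality and \eqref{eq:fisher} give $\Sigma_i\ge M_i/I(f_i)\ge c$. Hence \eqref{eq:DV} yields
\begin{equation}\label{eq:own}
\int f_i\,\big|\nabla\log f_i+m_i(v-\bar v_i)/T_i\big|^2\lesssim\DD_0(f).
\end{equation}

It remains to compare the species. In the variables $(V,z)$ we have $m_{ij}F_{ij}\xi_{ij}=\nabla_zF_{ij}$. For a polynomial vector field $e=e(V)$, integration by parts in $z$ gives
$$
m_{ij}\iint F_{ij}\,(z\times\xi_{ij})\cdot(z\times e)=2\iint F_{ij}\,z\cdot e .
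$$
Constant fields $e$ give $|\bar v_i-\bar v_j|\lesssim\DD_0^{1/2}$. For $e=V$ we have $z\times V=v\times v_*$, so the left-hand side is again $O(\DD_0^{1/2})$. On the other hand,
$$
\frac{m_i+m_j}{M_iM_j}\iint F_{ij}\,z\cdot V=3(T_i-T_j)+(\bar v_i-\bar v_j)\cdot(m_i\bar v_i+m_j\bar v_j).
$$
Thus $|T_i-T_j|\lesssim\DD_0^{1/2}$. The conservation laws read
$$
\sum_iM_im_i\bar v_i=0,\qquad\sum_iM_i\big(3T_i-3+m_i|\bar v_i|^2\big)=0 .
$$
They imply $|\bar v_i|+|T_i-1|\lesssim\DD_0^{1/2}$. Together with \eqref{eq:own} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{eq:wfisher} and Proposition~\ref{prop:moments}, for every $k>0$,
$$
\DD_k(f(t))\lesssim\|f(t)\|_{H^4_{k+6}}^2\le C_k(1+t)^{B},
$$
where $B=2A_4$ does not depend on $k$. H\"older's inequality gives $\DD_0^{1+5/k}\le\DD_{-5}\,\DD_k^{5/k}$. By \eqref{eq:fisher} and Lemma~\ref{lem:DV}, the continuous function $y(t)=\II(f(t)|\mu)$ satisfies
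$$
y(t_2)+c_k\int_{t_1}^{t_2}(1+t)^{-5B/k}\,y^{1+5/k}\,dt\le y(t_1),\qquad0\le t_1\le t_2 .
$$
For $k>5B$, comparison with the corresponding differential equation gives $y(t)\le C_k(1+t)^{B-k/5}$. Since $k$ is arbitrary, $y$ decays faster than any power of $t$. By the Gaussian logarithmic Sobolev inequality and Pinsker's inequality, so does $\|f(t)-\mu\|_{L^1}$. Finally,
$$
\|f-\mu\|_{H^k_\ell}^2\lesssim\|f-\mu\|_{L^1}^{1/4}\,\|f-\mu\|_{L^3}^{3/4}\,\|f-\mu\|_{H^{2k}_{2\ell}} .
$$
The second factor is bounded, and the third grows at most polynomially by Proposition~\ref{prop:moments}. This proves the theorem.
\end{proof}

\end{document}
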